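\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GBC}{{\rm GBC}}
\newcommand{\GB}{{\rm GB}}
\newcommand{\KM}{{\rm KM}}
\newcommand{\PCA}{\Pi^1_1\text{-}{\rm CA}}
\newcommand{\ORD}{{\rm ORD}}
\newcommand{\Coll}{\mathop{\rm Coll}}
\newcommand{\fld}{\mathop{\rm fld}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}

\begin{document}
\title{The Kunen inconsistency for class forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodin strengthened the Kunen inconsistency by proving that a set forcing extension $V[G]$ never has a nontrivial elementary embedding $j:V[G]\to V$. We extend his theorem to class forcing over models of Kelley--Morse set theory, and more generally of G\"odel--Bernays set theory with $\Pi^1_1$-comprehension. We show that in a pretame extension of such a model, if $j:M\to N$ is a nontrivial elementary embedding between inner models containing $V$, then $j$ is a class of $N$ and $M$ is properly contained in $N$. So there is no such embedding from $V[G]$ to $V$ or from $V$ to $V$, and the forcing cannot undo an ultrapower. If the forcing preserves cardinals, then there are no nontrivial embeddings between inner models containing $V$ at all.
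\end{abstract}
\maketitle

\section{Introduction}
In 1971, working in Kelley--Morse set theory $\KM$, Kunen proved that there is no nontrivial elementary embedding $j:V\to V$~\cite{kunen}. About a decade later, Woodin showed that a set forcing extension $V[G]$ has no nontrivial elementary embedding $j:V[G]\to V$. Such an extension has no nontrivial $j:V\to V[G]$ or $j:V\to V$ either, and indeed Suzuki showed that the target of a nontrivial set-generic embedding of $V$ never contains $V$~\cite{suzuki:generic}. Hamkins, Kirmayer, and Perlmutter gave a unified account of these theorems and extended them to embeddings between any two inner models that are eventually correct about stationary sets~\cite[Theorems 5--10]{hkp}. More recently, Goldberg and Thei ruled out nontrivial embeddings into the universe from an inner model with the correct cardinals~\cite{goldbergthei}.

The question of how much of this survives for class forcing is about as old as Woodin's theorem. According to~\cite[Section 2]{hkp}, Foreman, Friedman, and Stanley considered it for embeddings $j:V\to V[G]$ in unpublished work of the early 1980s. In that direction the set forcing theorem does not generalize, because Woodin's stationary tower adds such embeddings (see Section~\ref{sec:limits}). To our knowledge, the literature leaves open the other two cases, $j:V[G]\to V$ and $j:V\to V$. In this article, we show that both are impossible over $\KM$. The proof needs only G\"odel--Bernays set theory $\GBC$ together with the scheme $\PCA$ of $\Pi^1_1$-comprehension. It applies to every \emph{pretame} forcing, pretameness being the standard condition for preserving the axioms other than powerset.

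\begin{main}
Suppose that $V$ satisfies $\GBC+\PCA$ and $V[G]$ is a pretame class forcing extension. If $j:M\to N$ is a nontrivial elementary embedding in $V[G]$ between inner models of $\ZFC$ containing $V$, then $M\subsetneq N$, and $\la N,\in,j\ra$ satisfies $\ZFC$ in the language with a predicate for $j$.
\end{main}

\noindent In particular, $V[G]$ has no nontrivial elementary embedding from $V$ to $V$ or from $V[G]$ to $V$. The only embeddings that remain are those which $N$ sees as mapping a proper inner model into the universe. This is the kind studied by Vickers and Welch~\cite{vickerswelch}, and the kind that the stationary tower produces. As applications, we show that class forcing over such a model cannot undo an ultrapower, and that for cardinal preserving class forcing all three of the set forcing theorems hold. We also obtain a theorem of $\ZFC$ about forcing of inaccessible size. Over $\GBC$ alone, we prove the main theorem only for forcing with the $\ORD$-chain condition.

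The proofs for set forcing work at a regular cardinal above the size of the poset, where stationary sets are preserved. A class forcing need not leave us any such cardinal. Nor can we use Suzuki's method of minimizing the critical point~\cite{suzuki:definable}, since the forcing and the embedding are not assumed to be definable. We get above the forcing by working with well-orders longer than $\ORD$. We introduce the notion of an \emph{absorbing well-order} for $j$, a ground model class well-order with many initial segments whose length $j$ does not increase. We show that these always exist, and that $N$ can reconstruct any given set-sized part of $j$ from a set-sized part of one. The closest precedent for the construction is a theorem of Hamkins and Woodin that, under open class determinacy, every class well-order of a pretame extension is isomorphic to one from the ground model~\cite{hamkinswoodin}. The idea of bounding a name for a class well-order by a ground model well-order comes from there, although we will not need their theorem.

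Section~\ref{sec:preliminaries} reviews class forcing and class well-orders. Absorbing well-orders are constructed in Section~\ref{sec:absorbing}. In Section~\ref{sec:main}, we prove the main theorem and discuss its limits. The applications appear in Section~\ref{sec:applications}, and we close with some questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:preliminaries}
The theory $\GBC$ has comprehension for first-order formulas with class parameters, and it includes global choice. The scheme $\PCA$ adds comprehension for formulas $\forall X\,\varphi$, where $\varphi$ is first-order with parameters. By taking complements, it also gives comprehension for formulas $\exists X\,\varphi$. The theory $\KM$ has comprehension for all second-order formulas. We write $\GB^-$ for G\"odel--Bernays set theory without powerset and choice, formulated with collection. A model of class theory will be denoted by the same letter as its universe of sets.

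A class partial order $\p$ is \emph{pretame} if for every $p\in\p$ and every class coding a set-length sequence $\la D_i\mid i<\alpha\ra$ of dense subclasses of $\p$, there are $q\leq p$ and a set $\la d_i\mid i<\alpha\ra$ such that each $d_i\subseteq D_i$ is predense below $q$. A filter $G\subseteq\p$ is $V$-generic if it meets all dense classes of $V$. The sets and classes of $V[G]$ are the interpretations of the set names and class names of $V$. As usual, statements about $V[G]$ can be read either as statements about countable models or as statements about what is forced. The following facts go back to Stanley and Friedman (see~\cite[Chapter 2]{friedman} and~\cite{hks}).

\begin{theorem}\label{th:pretame}
Suppose that $V\models\GBC$ and $\p$ is pretame. Then the forcing relation for atomic formulas is a class of $V$. If $G\subseteq\p$ is $V$-generic, then $V[G]\models\GB^-$, and a first-order statement about set and class names holds in $V[G]$ if and only if some condition in $G$ forces it.
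\end{theorem}

\noindent The usual clauses define the forcing relation for any fixed first-order formula from the atomic one. This definition is first-order, and it is uniform in the class names that appear in the formula. Note also that $G$, $V$, and all classes of $V$ are classes of $V[G]$.

Let us call a transitive class $M$ of $V[G]$ an \emph{intermediate model} if $M\models\ZFC$ and $V\subseteq M$. We do not assume that $M$ is a forcing extension of $V$. An elementary embedding $j:M\to N$ is \emph{in} $V[G]$ if it is a class of $V[G]$, and it is \emph{trivial} if $M=N$ and $j$ is the identity.\footnote{See~\cite[Section 1]{hkp} for the formalization of elementarity in class theory.} Every set in a model of $\ZFC$ is coded by a set of ordinals, so a nontrivial embedding of intermediate models must move an ordinal. We will use Kunen's theorem in its local form (see~\cite[Corollary 23.14]{kanamori}).

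\begin{theorem}[Kunen~\cite{kunen}]\label{th:kunen}
$\ZFC$ proves that for no ordinal $\lambda$ is there a nontrivial elementary embedding from $V_{\lambda+2}$ to $V_{\lambda+2}$.
\end{theorem}

By a \emph{class well-order} we mean a reflexive linear order $\Gamma$ on a class of ordinals $\fld(\Gamma)$, in which every nonempty subset of the field has a least element. We write $<_\Gamma$ for the strict order. There are two kinds of restriction to keep apart. For $t\in\fld(\Gamma)$, we let $\Gamma\restrict t$ be the restriction of $\Gamma$ to $\{s\mid s<_\Gamma t\}$, which may be a proper class. For an ordinal $\alpha$, we let
\begin{displaymath}
\Gamma[\alpha]=\Gamma\cap(\alpha\times\alpha),
\end{displaymath}
which is always a set.

A linear order $\Gamma$ on ordinals is a class well-order exactly when every $\Gamma[\alpha]$ is a well-order. So class well-orders of $V$ remain class well-orders in $V[G]$. Moreover, $\GB^-$ proves that every nonempty sub\emph{class} $X$ of $\fld(\Gamma)$ has a $\Gamma$-least element. Otherwise, we could fix $x_0\in X$ and let $x_{n+1}$ be the least ordinal in $X$ with $x_{n+1}<_\Gamma x_n$, obtaining a set with no $\Gamma$-least element.

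If $j:M\to N$ is an elementary embedding of intermediate models and $\Gamma$ is a class well-order of $V$, then every $\Gamma[\alpha]$ is in $M$. So we can define, in the standard way,
\begin{displaymath}
j(\Gamma)=\bigcup_{\alpha\in\ORD}j(\Gamma[\alpha]).
\end{displaymath}

\begin{proposition}\label{prop:image}
Suppose that $j:M\to N$ is an elementary embedding of intermediate models in a pretame extension $V[G]$. Let $\Gamma$ be a class well-order of $V$ and let $\Delta=j(\Gamma)$.
\begin{enumerate}
\item $\Delta$ is a class well-order of $V[G]$, and $\Delta[\alpha]\in N$ for every $\alpha$.
\item $j$ maps $\Gamma$ into $\Delta$ preserving the strict order, and $j(\Gamma\restrict t)=\Delta\restrict j(t)$ for every $t\in\fld(\Gamma)$.
\item If $\vec a\in V$ is a $\Gamma$-increasing sequence, then $j(\vec a)$ is $\Delta$-increasing.
\item If $\la t_n\mid n<\omega\ra\in V$ is $\Gamma$-increasing with supremum $t$, then for every $y<_\Delta j(t)$, there is $n$ such that $y<_\Delta j(t_n)$.
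\end{enumerate}
\end{proposition}
\begin{proof}
For $\alpha<\beta$, elementarity gives $j(\Gamma[\alpha])=j(\Gamma[\beta])\cap(j(\alpha)\times j(\alpha))$. Thus,
\begin{displaymath}
\Delta[j(\alpha)]=j(\Gamma[\alpha]).
\end{displaymath}
This set is isomorphic to an ordinal in $N$, and so it is a well-order in $V[G]$. Since $\alpha\leq j(\alpha)$, we have (1). Each remaining statement follows by applying elementarity to $\Gamma[\alpha]$ for all $\alpha$ above the ordinals mentioned in it. For instance, in (4), $M$ satisfies that every $\Gamma[\alpha]$-predecessor of $t$ precedes some $t_n$. Since $j(\la t_n\mid n<\omega\ra)=\la j(t_n)\mid n<\omega\ra$, every $\Delta[j(\alpha)]$-predecessor of $j(t)$ precedes some $j(t_n)$.
\end{proof}

Our only use of $\PCA$ is in the next lemma. Its proof is Zermelo's first proof of the well-ordering theorem~\cite{zermelo}, carried out with classes.

\begin{lemma}\label{le:zermelo}
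Assume $\GBC+\PCA$. Suppose that $F$ is a partial operation assigning to some class well-orders $\Gamma$ an ordinal $F(\Gamma)\notin\fld(\Gamma)$, and that the relation $F(\Gamma)=t$ is first-order definable with parameters. Then there is a class well-order $\Gamma$ such that
\begin{enumerate}
\item $F(\Gamma\restrict t)=t$ for every $t\in\fld(\Gamma)$,
\item $F(\Gamma)$ is undefined.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a class well-order satisfying (1) a \emph{chain}. Being a chain is a first-order property. Given chains $\Gamma$ and $\Gamma'$, let $I$ be the class of all $t$ in both fields such that $\Gamma\restrict t=\Gamma'\restrict t$. Then $I$ is an initial segment of both chains, and they order it in the same way. Suppose that $I$ is proper in both, and let $t$ and $t'$ be the least elements outside $I$ of $\Gamma$ and $\Gamma'$ respectively. Then $\Gamma\restrict t=\Gamma'\restrict t'$, so $t=t'$ by (1), and hence $t\in I$, which is impossible. Thus, of any two chains, one is an initial segment of the other.

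By $\PCA$, the union $\Gamma$ of all chains is a class. Every chain is an initial segment of $\Gamma$, and so $\Gamma$ is a chain. If $F(\Gamma)$ were defined, then placing it on top of $\Gamma$ would give a chain not contained in $\Gamma$.
\end{proof}

\section{Absorbing well-orders}\label{sec:absorbing}
After set forcing, every function on the ordinals is bounded by a ground model function. So the ground model can build an increasing continuous sequence of ordinals in which each term exceeds the $j$-image of the previous one. Class forcing can add functions that have no ground model bound. We will show that such a sequence can still be built if its terms are allowed to be class well-orders.

\begin{definition}\label{def:absorbing}
Suppose that $j:M\to N$ is an elementary embedding of intermediate models in $V[G]$ and $\eta$ is a limit ordinal. A class well-order $\Gamma$ of $V$ is $\eta$-\emph{absorbing} for $j$ if there is a $\Gamma$-increasing sequence $\la c_\nu\mid\nu<\eta\ra\in V$ such that
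\begin{enumerate}
\item for limit $\nu<\eta$, the point $c_\nu$ is the $\Gamma$-supremum of $\{c_\mu\mid\mu<\nu\}$,
\item $V[G]$ has a class coding a sequence $\la e_\nu\mid\nu<\eta\ra$ of strictly order-preserving maps
\begin{displaymath}
e_\nu:j(\Gamma\restrict c_\nu)\to\Gamma\restrict c_{\nu+1}.
\end{displaymath}
\end{enumerate}
\end{definition}

We will build $\Gamma$ in $\eta$-many levels. The points of level $\nu$ correspond to pairs $(p,a)$, and each is a candidate for $e_\nu(a)$ in case $p\in G$. We add such a point only when $p$ forces that all predecessors of $a$ already have candidates.

\begin{theorem}\label{th:absorbing}
Suppose that $V\models\GBC+\PCA$ and $j:M\to N$ is an elementary embedding of intermediate models in a pretame extension $V[G]$. Then for every limit ordinal $\eta$, there is an $\eta$-absorbing well-order for $j$.
\end{theorem}
\begin{proof}
Let $\p$ be the forcing and let $\dot J$ be a class name for $j$. By global choice, we can assume that the conditions are ordinals. Fix in $V$ a bijection $(\nu,p,a)\mapsto[\nu,p,a]$ from $\ORD^3$ onto $\ORD$, and call $\nu$ the \emph{level} of the ordinal $[\nu,p,a]$. For any class well-order $\Lambda$, let $\Lambda^{<\nu}$ be its restriction to the points of level less than $\nu$, and let
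\begin{displaymath}
\Lambda^{=\nu}=\{(q,b)\mid[\nu,q,b]\in\fld(\Lambda)\}.
\end{displaymath}

Working in $V$, we say that $[\nu,p,a]$ is \emph{ready} for $\Lambda$ if $\nu<\eta$, $p\in\p$, and
\begin{equation}\tag{$*$}
p\forces\forall b\,\bigl(b<_{\dot J(\Lambda^{<\nu})}a\ \rightarrow\ \exists q\in\dot G\ (q,b)\in\Lambda^{=\nu}\bigr).
\end{equation}
Here we have omitted checks, and $b<_{\dot J(X)}a$ abbreviates the statement that $b\neq a$ and there are $\alpha$ and $y$ with $(X[\alpha],y)\in\dot J$ and $(b,a)\in y$. So $(*)$ makes sense whether or not $p$ forces that $\dot J$ is an embedding. By Theorem~\ref{th:pretame} and the remark following it, readiness is a first-order relation between an ordinal and $\Lambda$, with class parameters. Whether an ordinal of level $\nu$ is ready for $\Lambda$ depends only on $\Lambda^{<\nu+1}$.

Consider the ordinals that are ready for $\Lambda$ and are not in $\fld(\Lambda)$. If there are none, then $F(\Lambda)$ is undefined. Otherwise, let $F(\Lambda)$ be the least among those of the smallest level. Let $\Gamma$ be the class well-order of $V$ given by Lemma~\ref{le:zermelo}. Then every $t\in\fld(\Gamma)$ is ready for $\Gamma\restrict t$, and every ordinal that is ready for $\Gamma$ belongs to $\fld(\Gamma)$.

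First, we check that levels never decrease along $\Gamma$. If they do, let $t$ be the $\Gamma$-least point that has a predecessor of larger level, and let $s$ be such a predecessor. Let $\nu$ be the level of $t$. Levels do not decrease along $\Gamma\restrict t$, so all points in the $\Gamma$-interval $[s,t)$ have level greater than $\nu$. Hence
\begin{displaymath}
(\Gamma\restrict s)^{<\nu+1}=(\Gamma\restrict t)^{<\nu+1}.
\end{displaymath}
It follows that $t$ is already ready for $\Gamma\restrict s$. But $t\notin\fld(\Gamma\restrict s)$ and $t$ has smaller level than $s$, contradicting $s=F(\Gamma\restrict s)$. In particular, we now know that
\begin{equation}\tag{$**$}
(\Gamma\restrict t)^{<\nu}=\Gamma^{<\nu}\text{ whenever }t\in\fld(\Gamma)\text{ has level }\nu.
\end{equation}

Next, we move to $V[G]$. For $\nu<\eta$, let $\Delta_\nu=j(\Gamma^{<\nu})$, which is a class well-order by Proposition~\ref{prop:image}. We claim that for every ordinal $a$, there is $p\in G$ with $[\nu,p,a]\in\fld(\Gamma)$. Suppose that the class $X$ of counterexamples is nonempty. Choose $a\in X$ with no $\Delta_\nu$-predecessor in $X$, noting that an ordinal outside $\fld(\Delta_\nu)$ has no predecessors at all. Then for every $b<_{\Delta_\nu}a$, there is $q\in G$ with $(q,b)\in\Gamma^{=\nu}$. Some $p\in G$ forces this statement, which means that $[\nu,p,a]$ is ready for $\Gamma$. So $[\nu,p,a]\in\fld(\Gamma)$, contradicting $a\in X$.

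By the claim, $\Gamma$ has points of every level $\nu<\eta$. Let $c_\nu$ be the $\Gamma$-least point of level $\nu$. The sequence $\la c_\nu\mid\nu<\eta\ra$ is defined from $\Gamma$, and so it is in $V$. Since levels do not decrease, it is increasing and $\Gamma\restrict c_\nu=\Gamma^{<\nu}$. It is continuous because every point of level $\mu$ precedes $c_{\mu+1}$.

Finally, for $\nu<\eta$ and $a\in\fld(\Delta_\nu)$, let
\begin{displaymath}
e_\nu(a)=\text{the $\Gamma$-least point of the form $[\nu,p,a]$ with $p\in G$}.
\end{displaymath}
This point exists by the claim, and it precedes $c_{\nu+1}$. The definition is uniform in $\nu$, so a single class of $V[G]$ codes all the $e_\nu$. Suppose that $b<_{\Delta_\nu}a$, and let $t=e_\nu(a)=[\nu,p,a]$. Since $t$ is ready for $\Gamma\restrict t$ and $p\in G$, the statement forced in $(*)$ is true for $\Lambda=\Gamma\restrict t$. By $(**)$, the order mentioned in that statement is $\Delta_\nu$. So there is $q\in G$ with $[\nu,q,b]<_\Gamma t$, and therefore $e_\nu(b)<_\Gamma e_\nu(a)$.
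\end{proof}

\section{Embeddings of intermediate models}\label{sec:main}
Let us say that an elementary embedding $j:M\to N$ is \emph{amenable} if $j\restrict\theta\in N$ for every ordinal $\theta$. We will show that embeddings of intermediate models are amenable, and then derive the main theorem from amenability.

\subsection{Forcing with the $\ORD$-chain condition}
A class forcing has the $\ORD$-\emph{chain condition} if all of its antichains are sets. In $\GBC$, such a forcing is pretame, because every dense class contains a maximal antichain. This case needs no long well-orders, and it shows in a simple form how fixed points are used to recover $j$.

\begin{proposition}\label{prop:cc}
Suppose that $V\models\GBC$ and $V[G]$ is an extension by a forcing with the $\ORD$-chain condition. Then every elementary embedding $j:M\to N$ of intermediate models in $V[G]$ is amenable.
\end{proposition}
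\begin{proof}
Fix a name for $j$ and work below a condition in $G$ forcing it to be a function that maps ordinals to ordinals. By the chain condition and global choice, the possible values of $j(\alpha)$ form a set for each $\alpha$. So $V$ has a class function $h$ with $j(\alpha)\leq h(\alpha)$ for all $\alpha$. Suppose that $a$ is closed under $h$ and has cofinality $\omega$ in $V$. Then $a$ has cofinality $\omega$ in $M$, so $j$ is continuous at $a$, and hence $j(a)=a$.

Given $\theta$, let $\vec a=\la a_i\mid i<\theta\ra\in V$ be an increasing sequence of such ordinals. Then
\begin{displaymath}
j(\vec a)(j(i))=j(a_i)=a_i.
\end{displaymath}
Thus, $j(i)$ is the position at which $a_i$ occurs in the increasing sequence $j(\vec a)$. Both sequences are in $N$, and so $j\restrict\theta\in N$.
\end{proof}

\subsection{Pretame forcing}
For a general pretame forcing, we replace the fixed points by limit points $a_i$ of an absorbing well-order $\Gamma$. The embedding may move $a_i$, but the position of $j(a_i)$ in $j(\Gamma)$ is the same as the position of $a_i$ in $\Gamma$. This remains true in suitable set-sized parts of the two orders, where $N$ can make the comparison.

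\begin{theorem}\label{th:amenable}
Suppose that $V\models\GBC+\PCA$ and $V[G]$ is a pretame extension. Then every elementary embedding $j:M\to N$ of intermediate models in $V[G]$ is amenable.
\end{theorem}
\begin{proof}
Fix an ordinal $\theta$ and let $\eta=\omega\cdot(\theta+1)$. By Theorem~\ref{th:absorbing}, there is an $\eta$-absorbing well-order $\Gamma$ for $j$, with witnesses $\la c_\nu\mid\nu<\eta\ra$ and $\la e_\nu\mid\nu<\eta\ra$. Let $\Delta=j(\Gamma)$. By Proposition~\ref{prop:image}(2), each $e_\nu$ maps $\Delta\restrict j(c_\nu)$ into $\Gamma\restrict c_{\nu+1}$. For $i<\theta$, let
\begin{displaymath}
a_i=c_{\omega\cdot i+\omega}.
\end{displaymath}
The sequence $\vec a=\la a_i\mid i<\theta\ra$ is in $V$ and is $\Gamma$-increasing. So $j(\vec a)\in N$ is a $\Delta$-increasing sequence of length $j(\theta)$.

We work in $V[G]$. Let $\alpha_0$ be an ordinal above all the $c_\nu$ and all terms of $j(\vec a)$. Given $\alpha_n$, let $\alpha_{n+1}$ be the least ordinal above $j(\alpha_n)$ and above all values $e_\nu(y)$ with $\nu<\eta$ and $y<\alpha_n$. By replacement, these ordinals and their supremum $\alpha$ exist. Then $\alpha$ is closed under $j$ and under every $e_\nu$.

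The well-order $\Gamma[\alpha]$ is in $V$, and hence in $N$. The well-order $\Delta[\alpha]$ is in $N$ by Proposition~\ref{prop:image}(1). So $N$ contains the isomorphisms $\rho$ and $\sigma$ of $\Gamma[\alpha]$ and $\Delta[\alpha]$, respectively, onto ordinals. We will show that
\begin{displaymath}
\sigma(j(a_i))=\rho(a_i)\text{ for all }i<\theta.
\end{displaymath}
Both inequalities use the fact that a strictly order-preserving map between well-orders cannot decrease ranks.

Since $\alpha$ is closed under $j$, the embedding maps $\Gamma[\alpha]$ into $\Delta[\alpha]$ preserving the strict order. Thus, $\rho(a_i)\leq\sigma(j(a_i))$.

For the other inequality, let $y<\alpha$ be such that $y<_\Delta j(a_i)$. The point $a_i$ is the $\Gamma$-supremum of the ground model sequence $\la c_{\omega\cdot i+n}\mid n<\omega\ra$. So by Proposition~\ref{prop:image}(4), there is $\nu=\omega\cdot i+n$ with $y<_\Delta j(c_\nu)$. Since $\alpha$ is closed under $e_\nu$, this map sends the initial segment of $\Delta[\alpha]$ below $j(c_\nu)$ into the initial segment of $\Gamma[\alpha]$ below $c_{\nu+1}$. Therefore
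\begin{displaymath}
\sigma(y)\leq\rho(e_\nu(y))<\rho(c_{\nu+1})<\rho(a_i).
\end{displaymath}
As $y$ was an arbitrary $\Delta[\alpha]$-predecessor of $j(a_i)$, we get $\sigma(j(a_i))\leq\rho(a_i)$.

All terms of $j(\vec a)$ are below $\alpha$, so $k\mapsto\sigma(j(\vec a)(k))$ is a strictly increasing function on $j(\theta)$. Since $j(\vec a)(j(i))=j(a_i)$, we conclude that
\begin{displaymath}
j(i)=\text{the unique $k<j(\theta)$ such that }\sigma(j(\vec a)(k))=\rho(a_i).
\end{displaymath}
The parameters $\vec a$, $j(\vec a)$, $\rho$, and $\sigma$ all belong to $N$, and so $j\restrict\theta\in N$.
\end{proof}

\subsection{Main Theorem}
We can now prove the main theorem, together with its counterpart for $\GBC$.

\begin{theorem}\label{th:main}
Suppose that $V\models\GBC$ and $G\subseteq\p$ is $V$-generic, where either
\begin{enumerate}
\item $\p$ is pretame and $V\models\PCA$, or
\item $\p$ has the $\ORD$-chain condition.
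\end{enumerate}
If $j:M\to N$ is a nontrivial elementary embedding of intermediate models in $V[G]$, then $M\subsetneq N$, and $\la N,\in,j\ra$ satisfies $\ZFC$ in the language with a predicate for $j$. In particular, $V[G]$ has no nontrivial elementary embedding $j:V\to V$ or $j:V[G]\to V$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:amenable} or Proposition~\ref{prop:cc}, $j$ is amenable. If $A\in M$ is a subset of an ordinal $\theta$, then
\begin{displaymath}
A=\{i<\theta\mid j(i)\in j(A)\}\in N.
\end{displaymath}
Every element of $M$ is coded in $M$ by a set of ordinals, and so $M\subseteq N$. Now let $x\in M$, and fix a bijection $f:\theta\to x$ in $M$. We have $j(f(i))=j(f)(j(i))$ for all $i<\theta$, and $f$, $j(f)$, and $j\restrict\theta$ are all in $N$. Thus, $j\restrict x\in N$ for every $x\in M$.

Suppose towards a contradiction that $M=N$. Let $\kappa_0$ be the critical point of $j$, let $\kappa_{n+1}=j(\kappa_n)$, and let $\lambda=\sup_n\kappa_n$, which exists by replacement in $V[G]$. The sequence $\la\kappa_n\mid n<\omega\ra$ is definable from $j\restrict\lambda$, and so it is in $M$. Applying $j$ to it, we see that $j(\lambda)=\lambda$. But then $j\restrict V_{\lambda+2}^M$ is an element of $M$ and a nontrivial elementary embedding of $V_{\lambda+2}^M$ into itself. This contradicts Theorem~\ref{th:kunen} in $M$. So $M\subsetneq N$.

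It remains to verify separation and collection in $\la N,\in,j\ra$. For every $\alpha$, the set
\begin{displaymath}
j\cap V_\alpha^N=(j\restrict V_\alpha^M)\cap V_\alpha^N
\end{displaymath}
is in $N$. In $V[G]$, the sets $V_\alpha^N$ form a continuous increasing hierarchy with union $N$, and the reflection theorem for such a hierarchy does not need powerset. So any finitely many formulas are absolute between $\la N,\in,j\ra$ and $\la V_\alpha^N,\in,j\cap V_\alpha^N\ra$ for arbitrarily large $\alpha$. These structures are elements of $N$, and both schemes follow.

For the last statement, note that if $j:V[G]\to V$ is elementary, then $V[G]$ satisfies $\ZFC$ and is therefore an intermediate model.
\end{proof}

\subsection{Limits of the main theorem}\label{sec:limits}
Two known constructions show that embeddings with $M\subsetneq N$ cannot be excluded, and that pretameness cannot be omitted. Both take place over a model $\la V_\delta,V_{\delta+1}\ra$ with $\delta$ inaccessible, which satisfies $\KM$. We first record a standard observation about these models.

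\begin{proposition}\label{prop:inaccessible}
Suppose that $\delta$ is inaccessible and $\p\subseteq V_\delta$ forces that $\delta$ is regular. Then $\p$ is pretame over $\la V_\delta,V_{\delta+1}\ra$. If $G\subseteq\p$ is $V$-generic, then the sets of the resulting class forcing extension are the elements of $H_\delta^{V[G]}$, and its classes are the subsets of $H_\delta^{V[G]}$ in $V[G]$.
\end{proposition}
\begin{proof}
Let $\la D_i\mid i<\alpha\ra$ be dense sets, where $\alpha<\delta$. Since $\delta$ is forced to be regular, every condition has an extension $q$ that forces, for some fixed $\beta<\delta$, that $\dot G$ meets every $D_i\cap V_\beta$. These sets are then predense below $q$. Applying this to the sets of conditions deciding membership in a bounded subset of $\delta$, we see that every such subset in $V[G]$ has a name in $V_\delta$. It follows that $V_\delta[G]=H_\delta^{V[G]}$. Finally, if $\dot X$ names a subset of $V_\delta[G]$, then $\{(\tau,p)\in V_\delta\mid p\forces\tau\in\dot X\}$ is a class name for it.
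\end{proof}

Suppose that $\delta$ is a Woodin cardinal and $G$ is generic for the full stationary tower $\p_{<\delta}\subseteq V_\delta$. Woodin showed that $\delta$ is regular in $V[G]$, that the generic embedding $j:V\to N$ fixes $\delta$, and that $N$ is closed under sequences of length less than $\delta$ in $V[G]$ (see~\cite[Section 2.5]{larson}). Below a suitable condition, the critical point is $\omega_1$. Then $j$ restricts to a nontrivial embedding from $V_\delta$ to $V_\delta^N=V_\delta[G]$. So by Proposition~\ref{prop:inaccessible}, a pretame forcing over a model of $\KM$ can add a nontrivial embedding of the ground model into the extension.

Next, suppose that $0^\#$ exists and let $\delta=\omega_1$. Then $\delta$ is inaccessible in $L$, and shifting the first $\omega$ Silver indiscernibles gives a nontrivial $j:L_\delta\to L_\delta$. Let $g\subseteq\Coll(\omega,\delta)$ be $V$-generic. We use the folklore absoluteness lemma for embeddings of countable models (see~\cite[Section 2]{chenggitman}). It says that if $j:A\to B$ is elementary, and $W$ is an inner model containing $A$ and $B$ in which $A$ is countable, then $W$ has an elementary embedding from $A$ to $B$ agreeing with $j$ on any given finite set. So $L[g]$ has a nontrivial elementary embedding of $L_\delta$ into itself, and this embedding has a name in $L$ that is a subset of $L_\delta$. Thus, the non-pretame forcing $\Coll(\omega,\ORD)$ can add a nontrivial $j:V\to V$ over a model of $\KM$.

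\section{Applications of the main theorem}\label{sec:applications}
Seen from the extension, Woodin's theorem says that the universe is not a set forcing extension of the target of any of its nontrivial embeddings. Our first application is a class forcing version of this, in which the target cannot even contain the ground model.

\begin{theorem}
Suppose that $V\models\GBC+\PCA$ and $V[G]$ is a pretame extension satisfying $\ZFC$. If $j:V[G]\to N$ is a nontrivial elementary embedding in $V[G]$ into a transitive class, then $V\not\subseteq N$. In particular, $V$ is not a nontrivial ultrapower of $V[G]$ by a measure or an extender of $V[G]$.
\end{theorem}
\begin{proof}
If $V\subseteq N$, then Theorem~\ref{th:main} gives $V[G]\subsetneq N$, which is absurd. An ultrapower embedding by a measure or an extender is definable from a set parameter, and so it is a class of $V[G]$.
\end{proof}

The main theorem makes $j$ a class of $N$, so results about embeddings of inner models into the universe can be applied inside $N$. Goldberg and Thei proved that there is no nontrivial elementary embedding into the universe from an inner model of $\ZFC$ with the same cardinals~\cite{goldbergthei}. This gives the following theorem, which covers, for instance, Easton products over a model of the ${\rm GCH}$.

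\begin{theorem}
Suppose that $V\models\GBC+\PCA$ and $V[G]$ is a pretame extension with the same cardinals. Then $V[G]$ has no nontrivial elementary embedding between intermediate models.
\end{theorem}
\begin{proof}
Suppose that $j:M\to N$ is such an embedding. Since $M$ and $N$ lie between $V$ and $V[G]$, they have the same cardinals. By Theorem~\ref{th:main}, $\la N,\in,j\ra$ satisfies $\ZFC$ in the language with $j$, and the domain $M$ of $j$ is an inner model of it. This contradicts the theorem of Goldberg and Thei in $N$, equipped with the classes definable from $j$.
\end{proof}

Our last application does not mention classes. It concerns embeddings of $V_\delta$ added by a poset as large as $V_\delta$ itself, so that no cardinal in the domain lies above the forcing.

\begin{theorem}[$\ZFC$]\label{th:zfc}
Suppose that $\delta$ is inaccessible and $\p$ is a poset of size at most $\delta$ which forces that $\delta$ is regular. If $G\subseteq\p$ is $V$-generic, then $V[G]$ has no nontrivial elementary embedding from $V_\delta$ to $V_\delta$ or from $V_\delta^{V[G]}$ to $V_\delta$, where $V_\delta$ is computed in the ground model.
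\end{theorem}
\begin{proof}
We can assume that $\p\subseteq V_\delta$. An elementary $j:V_\delta^{V[G]}\to V_\delta$ injects $V_\alpha^{V[G]}$ into $V_{j(\alpha)}$ for each $\alpha<\delta$, and so its existence implies that $V_\delta^{V[G]}=H_\delta^{V[G]}$. Thus, by Proposition~\ref{prop:inaccessible}, an embedding of either kind would contradict Theorem~\ref{th:main} for the model $\la V_\delta,V_{\delta+1}\ra$ of $\KM$.
\end{proof}

\section{Questions}\label{sec:questions}
We used $\PCA$ only to run one first-order recursion until it terminates. Open determinacy for class games follows from $\PCA$~\cite{gitmanhamkins}, and it is enough to bound any single class well-order of a pretame extension in the ground model~\cite{hamkinswoodin}. An absorbing well-order requires a transfinite sequence of such bounds, each depending on the previous ones.

\begin{question}
Does the main theorem hold when $\PCA$ is replaced by open class determinacy?
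\end{question}

For set forcing, there is no nontrivial embedding between any two grounds of the universe~\cite[Theorem 8]{hkp}. Our argument needs a single ground contained in both the domain and the target, because the sequence $\vec a$ must belong to both.

\begin{question}
Suppose that $M[G]=N[H]$ is a common pretame extension of two models of $\KM$, and that it has an elementary embedding $j:M\to N$. Must $M\subseteq N$?
\end{question}

Finally, the bound on the size of the poset in Theorem~\ref{th:zfc} is what allowed us to treat it as a class forcing over $V_\delta$.

\begin{question}
Can a poset of size greater than an inaccessible $\delta$ preserve the regularity of $\delta$ and add a nontrivial elementary embedding from $V_\delta$ to $V_\delta$?
\end{question}

\end{document}
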